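\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{theoremintro}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theoremi}[theoremintro]{Theorem}
\newtheorem{corollaryi}[theoremintro]{Corollary}

\newcommand{\sC}{{\mathscr C}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\sV}{{\mathscr V}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}

\begin{document}

\title{Group extensions and congruent monotileability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence of a congruent F{\o}lner sequence of monotiles passes from a quotient $G/N$ to a countable amenable group $G$ whenever $N$ is residually finite or, more generally, has a countable $G$-invariant series with residually finite, abelian, or locally finite factors. As a consequence, every countable amenable group built from groups of these three kinds by iterated extensions has such a sequence.
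\end{abstract}

\maketitle

\section{Introduction}

Many constructions in the dynamics of the integers proceed by concatenating blocks. They rest on the fact that the intervals $\{0,\dots,2^n-1\}$ are asymptotically invariant and that each of them is a disjoint union of translates of the one before it.

In a general countable amenable group one recovers much of this structure by allowing several tile shapes at each scale, approximately through the work of Ornstein and Weiss \cite{OrnWei87} and exactly through that of Downarowicz, Huczek, and Zhang \cite{DowHucZha19}. It is not known whether one shape is enough. A finite set whose translates partition the group is called a \emph{monotile}. Chou showed that every finite subset of an elementary amenable group lies in a monotile \cite{Cho80}. Weiss showed that residually finite amenable groups have F{\o}lner sequences of monotiles, and that the existence of such sequences is preserved under extensions \cite{Wei01}.

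Concatenation requires in addition that each term of the sequence tile the next. Following \cite{CecCor19,CecMolRiv26} we call a countable group \emph{congruent monotileable} (CM) if it is exhausted by a sequence of this kind, and \emph{congruent monotileable amenable} (CMA) if the sequence can be taken to be F{\o}lner (see Section~\ref{S-terminology}). The CM groups are the ccc groups of Gao, Jackson, and Seward \cite{GaoJacSew16}, and the CMA groups are the locally monotileable groups of \cite{DikForGioSal23}. It is open whether every countable group is CM and whether every countable amenable group is CMA. Among the groups known to be CMA are the residually finite amenable groups \cite{CorPet14}, the virtually nilpotent groups \cite{CecCor19}, and the locally finite groups \cite{DikForGioSal23}.

What has been missing is a counterpart to Weiss's extension theorem. Given a normal subgroup $N$ of $G$, the natural candidate for a tile is the product of a tile in $N$ with a lift of a tile in $G/N$. Translating this set conjugates its fibres, and so the next tile in $N$ has to be tiled by many conjugates of the present one. This causes no trouble if $N$ is central \cite{GaoJacSew16,CecCor19}, and in \cite{DikForGioSal23} it is dealt with by assuming that $N$ has a sequence whose terms are tiled by all conjugates of their predecessors. The most general result to date, due to Cecchi Bernales, Molina, and Rivas \cite{CecMolRiv26}, requires this only for finitely many conjugates at each step, and covers locally finite kernels and wreath products. These results leave open the case of a general residually finite kernel, and even that of a general abelian kernel.

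In this paper we settle both cases, along with all of their transfinite iterations. By a \emph{$G$-series} of $N$ we mean a chain of normal subgroups of $G$ which runs from $\{e\}$ to $N$ and is closed under unions and intersections. Ascending and descending normal series are the main examples.

\begin{theoremi}\label{T-A}
Let $G$ be a countable amenable group and $N$ a normal subgroup such that $G/N$ is CMA. Suppose that $N$ has a countable $G$-series each of whose factors is residually (locally virtually polycyclic) or locally subgroup separable. Then $G$ is CMA.
\end{theoremi}

Residually finite groups, abelian groups, and locally finite groups are all permitted as factors. If we do not ask for F{\o}lner sets then the series can have any order type.

\begin{theoremi}\label{T-B}
Let $G$ be a countable group and $N$ a normal subgroup such that $G/N$ is CM. Suppose that $N$ has a $G$-series whose factors are as in Theorem~\ref{T-A}. Then $G$ is CM.
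\end{theoremi}

The main point of the proof is that one need not find a single subset of $N$ which is tiled by several given sets. We allow the fibres of a tile to differ from one another, and ask only that they be transversals for the same finite-index subgroups, one subgroup for each factor of the series. Fibred transversals of this kind go back to Chou \cite{Cho80}. Finitely many families of them can be enlarged so as to be transversals for the same subgroups once more, and this can be done with all of the enlargements following the outline of one set $B$. They then differ from $B$ only near its boundary, which is enough for approximate invariance. The statement that we carry through the induction is thus the existence of such \emph{joint fillings} for arbitrarily many families at once. It passes through extensions by means of Weiss's product F{\o}lner sets, which are much larger in the direction of the kernel than in that of the quotient, and through descending intersections by means of a random choice of section. An order-theoretic argument then handles every countable series.

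By applying the theorems to characteristic series of $N$ we obtain criteria that do not refer to the action of $G$.

\begin{corollaryi}\label{C-C}
Let $G$ be a countable group and $N$ a normal subgroup satisfying one of the following conditions:
\begin{enumerate}
\item every nontrivial subgroup of $N$ has a nontrivial locally virtually polycyclic quotient,
\item every nontrivial quotient of $N$ has a nontrivial normal subgroup which is locally finite or locally nilpotent,
\item $N$ is locally subgroup separable.
\end{enumerate}
If $G/N$ is CM then so is $G$. If $G$ is amenable and $G/N$ is CMA then $G$ is CMA.
\end{corollaryi}

The class of groups in (i) contains all residually finite, abelian, and locally finite groups and is closed under taking subgroups, extensions, and subdirect products. Its countable amenable members therefore form an extension-closed class of CMA groups which contains the three families listed above. Condition (iii) applies to Grigorchuk's finitely presented amenable group which is not elementary amenable \cite{Gri98}. This group is not residually finite \cite{SapWis02}, but it maps onto $\Zb$ with kernel an increasing union of copies of the first Grigorchuk group, which is subgroup separable \cite{GriWil03}. Hence it is CMA. For all of these groups one gets the realization of Choquet simplices by the minimal subshifts of \cite{CecCor19}, as well as the kind of F{\o}lner tilings used to build orbit equivalences in \cite{DelKoiLeMTes22}.

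Theorem~\ref{T-A} also reduces the general question to groups with no nontrivial normal subgroup that is residually finite or locally subgroup separable. Indeed one can factor out such subgroups transfinitely until none remain, and the original group will be CMA if the final quotient is. We do not settle the extension problem for an arbitrary CMA kernel, and we do not prove that every elementary amenable group is CMA.

Terminology and notation are fixed in Section~\ref{S-terminology}. Section~\ref{S-lemmas} contains two lemmas, on finite-index subgroups and on sections. Joint fillings are introduced in Section~\ref{S-fillings}, where we treat a single factor and a single extension, and are constructed for a general series in Section~\ref{S-series}. The results stated above are deduced in Section~\ref{S-congruent}.

\section{Terminology and notation}\label{S-terminology}

The identity element of a group is denoted by $e$. A \emph{section} of a surjective homomorphism $\pi$ is a map $\sigma$ such that $\pi\circ\sigma$ is the identity. A \emph{right transversal} for a subgroup $M$ of $H$ is a set $V$ such that $H=\bigsqcup_{v\in V}Mv$.

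For subsets $J$ and $U$ of a group, the product $JU$ is \emph{direct} if the map $(j,u)\mapsto ju$ is injective on $J\times U$. We say that $U$ \emph{tiles} a set $V$ if $V$ is a direct product $JU$ for some $J$. For a finite set $E$ and $\eps>0$, a nonempty finite set $B$ is \emph{$(E,\eps)$-invariant} if $|Bs\setminus B|\leq\eps|B|$ for all $s\in E$. This property is preserved by left translation of $B$. A sequence of finite sets is \emph{F{\o}lner} if for all $E$ and $\eps$ its terms are eventually $(E,\eps)$-invariant.

A sequence $(F_n)_{n\geq0}$ of finite subsets of $G$ is \emph{congruent} if $e\in F_0$ and each $F_{n+1}$ is a direct product $J_nF_n$ with $e\in J_n$. It is \emph{exhaustive} if its union is $G$. The terms of a congruent exhaustive sequence are automatically monotiles, since $G$ is the direct product of $\bigcup_{m\geq n}J_m\cdots J_n$ and $F_n$ \cite{DikForGioSal23,CecMolRiv26}. The group $G$ is CM if it has a congruent exhaustive sequence, and CMA if it has one which is F{\o}lner.

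Let $N$ be a normal subgroup of $G$. A \emph{$G$-series} of $N$ is a collection $\sC$ of normal subgroups of $G$ which is totally ordered by inclusion, has least element $\{e\}$ and greatest element $N$, and contains the union and intersection of each of its nonempty subcollections. A \emph{jump} is a pair $(P,Q)$ of members of $\sC$ such that $P\subsetneq Q$ and no member lies strictly between them, and its \emph{factor} is $Q/P$. The jumps are totally ordered in the obvious way. Every $x\in N\setminus\{e\}$ lies in $Q\setminus P$ for a unique jump $(P,Q)$, which we call the \emph{jump of $x$}. Conjugate elements have the same jump. For $R\in\sC$ the groups $Q/R$ with $R\subseteq Q\in\sC$ form a $G/R$-series of $N/R$, whose factors we identify with the factors of $\sC$ lying above $R$.

A group has a property \emph{locally} if all of its finitely generated subgroups have it, and \emph{residually} if the normal subgroups whose quotients have it intersect trivially. A group is \emph{subgroup separable} if each of its finitely generated subgroups is closed in the profinite topology. By a theorem of Mal'cev, every subgroup of a virtually polycyclic group is closed in the profinite topology \cite{Mal58}.

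\section{Two lemmas}\label{S-lemmas}

The first lemma extracts the only feature of the factors that we will use. The second lifts approximately invariant sets through homomorphisms which are injective on a large finite set.

A \emph{lattice system} on a group $L$ is a set $\sO$ of pairs $(H,M)$, with $H$ a finitely generated subgroup of $L$ and $M$ a finite-index subgroup of $H$, such that
\begin{itemize}
\item[(L1)] $\sO$ contains $(\{e\},\{e\})$ and is invariant under all automorphisms of $L$, and
\item[(L2)] for all $(H_1,M_1),\dots,(H_r,M_r)\in\sO$ and every finite set $W\subseteq L$ there is an $(H,M)\in\sO$ such that $H$ contains $W$ and each $H_i$, the subgroup $M$ is normal in $H$, the quotient map $H\to H/M$ is injective on $W$, and $H_i\cap M\subseteq M_i$ for each $i$.
\end{itemize}

\begin{lemma}\label{L-lattice}
Suppose that $L$ is residually (locally virtually polycyclic) or locally subgroup separable. Then $L$ has a lattice system.
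\end{lemma}

\begin{proof}
In the first case let $\mathscr D$ be the set of normal subgroups $D$ for which $L/D$ is locally virtually polycyclic, and in the second let $\mathscr D$ consist of the trivial subgroup alone. Either way $\mathscr D$ is invariant under automorphisms, is closed under finite intersections, and has trivial intersection, and $L/D$ is locally subgroup separable for each $D\in\mathscr D$. Let $\sO$ be the set of all pairs $(H,M)$ with $H$ finitely generated, $M$ of finite index in $H$, and $H\cap D\subseteq M$ for some $D\in\mathscr D$. Then (L1) holds.

Given data as in (L2), let $H$ be generated by $W$ and the $H_i$. Choose a $D\in\mathscr D$ such that $W$ injects into $L/D$ and $H_i\cap D\subseteq M_i$ for each $i$. Let $V_i$ be a right transversal for $M_i$ in $H_i$. No $v\in V_i\setminus M_i$ belongs to $M_i(H\cap D)$, for if $v=md$ with $m\in M_i$ and $d\in D$ then $d\in H_i\cap D\subseteq M_i$. As the groups $M_i$ are finitely generated and $H/(H\cap D)$ is subgroup separable, there is a finite-index normal subgroup $M$ of $H$ containing $H\cap D$ such that $W$ injects into $H/M$ and $v\notin M_iM$ for all $i$ and $v\in V_i\setminus M_i$. Then $(H,M)\in\sO$. Any $h\in H_i\cap M$ can be written as $mv$ with $m\in M_i$ and $v\in V_i$, in which case $v\in M_iM$, so that $v\in M_i$ and hence $h\in M_i$.
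\end{proof}

For finite quotients the next lemma is due to Weiss \cite{Wei01}. Our proof uses the device, familiar from min-wise hashing \cite{Bro97}, of selecting the least element of a set under a random ordering.

\begin{lemma}\label{L-section}
Let $L$ be an amenable group, $E$ a finite subset of $L$, and $\eps>0$. Then there is a finite set $W\subseteq L$ containing $E$ with the following property. If $H$ is a subgroup containing $W$, $\pi:H\to\bar H$ is a surjective homomorphism which is injective on $W$, and $\bar B\subseteq\bar H$ is $(\pi(E),\eps)$-invariant, then $\pi$ has a section $\sigma$ such that $\sigma(\bar B)$ is $(E,2\eps)$-invariant.
\end{lemma}

\begin{proof}
We may assume that $e\in E$. Take a nonempty finite $F\subseteq L$ such that $|F\triangle Fs^{-1}|\leq\eps|F|/|E|$ for all $s\in E$, and set $W=E\cup FE$. Let $\pi$ and $\bar B$ be as in the statement, and fix any section $\tau$ of $\pi$.

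Put $Y=\bar B\pi(E)$ and order the finite set $Y\pi(F)^{-1}$ uniformly at random. For $y\in Y$ let $c(y)$ be the least element of $y\pi(F)^{-1}$, let $f(y)$ be the unique element of $F$ such that $y=c(y)\pi(f(y))$, and set $\sigma(y)=\tau(c(y))f(y)$. Outside of $Y$ put $\sigma=\tau$. Then $\sigma$ is a section.

Let $y\in\bar B$ and $s\in E$. The sets $y\pi(F)^{-1}$ and $y\pi(s)\pi(F)^{-1}$ have cardinality $|F|$, and their symmetric difference has cardinality at most $|F\triangle Fs^{-1}|$. Their least elements can differ only if the least element of their union lies in this symmetric difference, which has probability at most $\eps/|E|$. We can therefore fix an ordering for which there are at most $\eps|\bar B|$ pairs $(y,s)\in\bar B\times E$ with $c(y)\neq c(y\pi(s))$. For all other pairs we have $\pi(f(y)s)=\pi(f(y\pi(s)))$, so that $f(y)s=f(y\pi(s))$ by injectivity on $W$, and hence $\sigma(y)s=\sigma(y\pi(s))$. Thus for every $s\in E$,
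\[
|\sigma(\bar B)s\setminus\sigma(\bar B)|\leq|\bar B\pi(s)\setminus\bar B|+\eps|\bar B|\leq2\eps|\bar B|.\qedhere
\]
\end{proof}

\section{Joint fillings}\label{S-fillings}

For the remainder of the paper we fix a countable group $G$, a normal subgroup $N$, a $G$-series $\sC$ of $N$, and a lattice system on each factor of $\sC$. For $R\in\sC$ the series induced on $N/R$ inherits these lattice systems, so that everything below applies equally in $G/R$. By a \emph{family} we mean a nonempty finite collection of nonempty finite sets.

Let $U$ be a finite subset of $G$ and $R\in\sC$. The \emph{$R$-slices} of $U$ are the sets $Uu^{-1}\cap R$ for $u\in U$. The \emph{layers} of $U$ at a jump $(P,Q)$ are the images in $Q/P$ of its $Q$-slices. A family $\sU$ of subsets of $N$ is \emph{admissible} if for every jump there is a pair $(H,M)$ in the lattice system of its factor such that all layers at that jump of all members of $\sU$ are right transversals for $M$ in $H$. By (L1) this holds automatically at any jump where all of the layers equal $\{e\}$.

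\begin{lemma}\label{L-admissible}
Let $\sU$ be a family of subsets of $N$.
\begin{enumerate}
\item If $\sU$ is admissible then so is every family consisting of right translates of members of $\sU$ by elements of $N$.
\item If $\sU$ is admissible and $g\in G$ then $\{gUg^{-1}:U\in\sU\}$ is admissible.
\item Let $R\in\sC$. Then $\sU$ is admissible if and only if the images of its members in $N/R$ form an admissible family and the $R$-slices of its members form an admissible family.
\end{enumerate}
\end{lemma}

\begin{proof}
Right translation does not change the slices of a set, which gives (i). Conjugation by $g$ moves the layers at a jump by an automorphism of the factor, so that (ii) follows from (L1).

For (iii), let $(P,Q)$ be a jump and $U\in\sU$. If $R\subseteq P$ then $U$ and its image in $N/R$ have the same layers at this jump, while the $R$-slices of $U$ have only trivial layers there. Otherwise $Q\subseteq R$. If $V=Uu^{-1}\cap R$ is an $R$-slice and $v=u'u^{-1}\in V$ then $Vv^{-1}\cap Q=U(u')^{-1}\cap Q$. Since we may take $u'=u$, the layers of $U$ at $(P,Q)$ are precisely those of its $R$-slices.
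\end{proof}

Let $B$, $J$, and $U$ be nonempty finite subsets of a group. We say that $J$ \emph{fills $B$ with $U$} if $J\subseteq B$, the product $JU$ is direct, and
\[
xU^{-1}\subseteq B\quad\Longrightarrow\quad x\in JU
\]
for every element $x$ of the group. In this case $J$ also fills $B$ with every right translate of $U$. Note too that if $e\in U$ and $B$ is equal to the direct product $JU$ then $J$ fills $B$ with $U$.

A \emph{joint filling} for admissible families $\sU_1,\dots,\sU_r$ consists of a finite set $B\subseteq N$, called its \emph{frame}, and sets $J_1,\dots,J_r$ such that $J_i$ fills $B$ with every member of $\sU_i$ and the single family
\[
\{J_iU:1\leq i\leq r,\ U\in\sU_i\}
\]
is admissible. By Lemma~\ref{L-admissible}(i), a joint filling remains one if the members of the $\sU_i$ are replaced by right translates in $N$.

\begin{lemma}\label{L-factor}
Suppose that $(\{e\},Q)$ is a jump. Let $\sU_1,\dots,\sU_r$ be admissible families of subsets of $Q$ and let $E\subseteq Q$ be finite. Then there is a joint filling whose frame $B$ satisfies $E\subseteq B\subseteq Q$. If $Q$ is amenable then for every $\eps>0$ there is a joint filling whose frame is an $(E,\eps)$-invariant subset of $Q$.
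\end{lemma}

\begin{proof}
After translating on the right we may assume that the members of $\sU_i$ are right transversals for $M_i$ in $H_i$, where $(H_i,M_i)$ belongs to the lattice system of $Q$. For the first assertion put $W=E$, and for the second let $W$ be given by Lemma~\ref{L-section} for $E$ and $\eps/2$. Take $(H,M)$ as in (L2) and let $\pi:H\to H/M$ be the quotient map. Choose a section $\sigma$ such that $B:=\sigma(H/M)$ contains $E$ in the first case and is $(E,\eps)$-invariant in the second. The former is possible because $\pi$ is injective on $E$, and the latter by Lemma~\ref{L-section} with $\bar B=H/M$.

Write $H/M$ as a direct product $X_i\pi(H_i)$ and set $\bar J_i=X_i\pi(M_i)$ and $J_i=\sigma(\bar J_i)\subseteq B$. Let $U\in\sU_i$. Since $H_i\cap M\subseteq M_i$, the map $\pi$ sends $U$ bijectively onto a right transversal for $\pi(M_i)$ in $\pi(H_i)$. Hence $H/M$ is the direct product $\bar J_i\pi(U)$. It follows that $J_iU$ is direct and is a right transversal for $M$ in $H$, as are all of its right translates by elements of $H$. The pair $(H,M)$ does not depend on $i$ or $U$, and so the sets $J_iU$ form an admissible family.

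Finally, suppose that $xU^{-1}\subseteq B$. Then $x\in H$, and $\pi(x)=j\pi(u)$ for some $j\in\bar J_i$ and $u\in U$. The element $xu^{-1}$ lies in $B$ and has image $j$, so it equals $\sigma(j)$. Thus $x\in J_iU$.
\end{proof}

We now combine a filling in a quotient with a joint filling in the kernel. The estimate in part (iv) is the one used by Weiss for extensions \cite{Wei01}.

\begin{lemma}\label{L-extension}
Let $R\in\sC$, let $\pi:G\to G/R$ be the quotient map, and let $\sigma$ be a section of $\pi$. For $i=1,\dots,r$ let $\sU_i$ be a family of subsets of $G$ the $R$-slices of whose members form an admissible family $\sV_i$, and let $\bar J_i$ fill a set $\bar B\subseteq G/R$ with $\pi(U)$ for every $U\in\sU_i$. Suppose that $B_0\subseteq R$ and the sets $J_{i,j}$ form a joint filling for the admissible families
\[
\sV_{i,j}=\{\sigma(j)V\sigma(j)^{-1}:V\in\sV_i\},\qquad 1\leq i\leq r,\ j\in\bar J_i.
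\]
Set $B=B_0\sigma(\bar B)$ and $J_i=\bigcup_{j\in\bar J_i}J_{i,j}\sigma(j)$, and let $E\subseteq G$ be finite. Then the following hold.
\begin{enumerate}
\item For every $U\in\sU_i$ the set $J_i$ fills $B$ with $U$, and $\pi(J_iU)=\bar J_i\pi(U)$.
\item The $R$-slices of the sets $J_iU$, over all $i$ and $U\in\sU_i$, form an admissible family.
\item If $\pi(E)\subseteq\bar B$ and $x\sigma(\pi(x))^{-1}\in B_0$ for all $x\in E$ then $E\subseteq B$.
\item If $\bar B$ is $(\pi(E),\eps)$-invariant and $B_0$ is $(E_0,\eps)$-invariant, where
\[
E_0=\{\sigma(b)s\,\sigma(b\pi(s))^{-1}:b\in\bar B,\ s\in E\}\subseteq R,
\]
then $B$ is $(E,2\eps)$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\in\sU_i$. It is clear that $J_i\subseteq B$ and $\pi(J_iU)=\bar J_i\pi(U)$. For $j\in\bar J_i$ and $u\in U$ write
\[
V_{j,u}=\sigma(j)(Uu^{-1}\cap R)\sigma(j)^{-1}\in\sV_{i,j}.
\]
Because $\bar J_i\pi(U)$ is direct, a product of an element of $J_i$ and an element of $U$ lies in the coset $R\sigma(j)u$ only if the first belongs to $J_{i,j}\sigma(j)$ and the second to $U\cap Ru$. Therefore
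\begin{equation}\label{E-fibre}
J_iU\cap R\sigma(j)u=J_{i,j}\sigma(j)(U\cap Ru)=J_{i,j}V_{j,u}\,\sigma(j)u.
\end{equation}
The products $J_{i,j}V_{j,u}$ are direct, and hence so is $J_iU$. By \eqref{E-fibre} every $R$-slice of $J_iU$ is a right translate of some $J_{i,j}V_{j,u}$ by an element of $R$. All of these sets belong to one admissible family by hypothesis, so (ii) follows from Lemma~\ref{L-admissible}(i).

To finish (i), suppose that $xU^{-1}\subseteq B$. Then $\pi(x)\pi(U)^{-1}\subseteq\bar B$, and so $\pi(x)=j\pi(u)$ for some $j\in\bar J_i$ and $u\in U$. Put $y=xu^{-1}\sigma(j)^{-1}\in R$. For $u'\in U\cap Ru$ the element $x(u')^{-1}$ lies in $B$ and has image $j$, so that it lies in $B_0\sigma(j)$. Consequently
\[
y\big(\sigma(j)u'u^{-1}\sigma(j)^{-1}\big)^{-1}=x(u')^{-1}\sigma(j)^{-1}\in B_0.
\]
This says that $yV_{j,u}^{-1}\subseteq B_0$. Hence $y\in J_{i,j}V_{j,u}$, and $x\in J_iU$ by \eqref{E-fibre}.

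Part (iii) is immediate. For (iv) let $s\in E$. For each $b\in\bar B$ we have $B_0\sigma(b)s=B_0k\sigma(b\pi(s))$ for some $k\in E_0$. If $b\pi(s)\in\bar B$ then at most $\eps|B_0|$ elements of this set lie outside of $B$, and there are at most $\eps|\bar B|$ other elements $b$. Thus $|Bs\setminus B|\leq2\eps|B_0||\bar B|=2\eps|B|$.
\end{proof}

\section{Series}\label{S-series}

Here we construct joint fillings with large frames. We first arrange for the frame to contain a prescribed set, which involves only finitely many jumps.

\begin{theorem}\label{T-contain}
Let $Q\in\sC$, let $\sU_1,\dots,\sU_r$ be admissible families of subsets of $Q$, and let $E\subseteq Q$ be finite. Then there is a joint filling whose frame $B$ satisfies $E\subseteq B\subseteq Q$.
\end{theorem}

\begin{proof}
We may assume that $e\in E$ and, after translating on the right, that every member of every $\sU_i$ contains $e$. Let $Z$ be the union of the sets $UU^{-1}$ over all of these members, and let $k$ be the number of distinct jumps of elements of $Z\setminus\{e\}$. We argue by induction on $|E|+k$. If $E=Z=\{e\}$ we can take $B$ and each $J_i$ to be $\{e\}$.

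Otherwise, by shrinking $Q$ we may assume that the highest jump of a nontrivial element of $E\cup Z$ has the form $(R,Q)$. Let $\pi:G\to G/R$ be the quotient map. By Lemmas~\ref{L-admissible}(iii) and \ref{L-factor}, the images of the $\sU_i$ have a joint filling $\bar B,\bar J_1,\dots,\bar J_r$ with $\pi(E)\subseteq\bar B\subseteq Q/R$. Choose a section $\sigma$ such that $\sigma(e)=e$ and $\sigma(\pi(E))\subseteq E$. Put
\[
E_0=\{x\sigma(\pi(x))^{-1}:x\in E\}\subseteq R,
\]
and form the families $\sV_{i,j}$ of Lemma~\ref{L-extension}, which are admissible by Lemma~\ref{L-admissible}.

We have $e\in E_0$ and $|E_0|\leq|E|-|\pi(E)|+1$. For $V\in\sV_{i,j}$ every element of $VV^{-1}$ is conjugate to an element of $Z\cap R$. Thus neither term in $|E|+k$ increases when we pass to $E_0$ and the $\sV_{i,j}$. The first term decreases if $E\not\subseteq R$. If $E\subseteq R$ then $(R,Q)$ is the jump of an element of $Z$, and the second term decreases. By the inductive hypothesis the families $\sV_{i,j}$ have a joint filling with $E_0\subseteq B_0\subseteq R$.

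Lemma~\ref{L-extension} now provides sets $J_i$ which fill a set $B$ with the members of $\sU_i$, where $E\subseteq B\subseteq Q$. The images of the sets $J_iU$ in $N/R$ form an admissible family and so do their $R$-slices. By Lemma~\ref{L-admissible}(iii) we have a joint filling.
\end{proof}

Making the frame approximately invariant brings new jumps into play at each extension, and this is where we use the countability of $\sC$.

\begin{theorem}\label{T-invariant}
Suppose that $N$ is amenable and $\sC$ is countable. Let $\sU_1,\dots,\sU_r$ be admissible families, let $E\subseteq N$ be finite, and let $\eps>0$. Then there is a joint filling whose frame is $(E,\eps)$-invariant.
\end{theorem}

\begin{proof}
For members $P\subseteq Q$ of $\sC$, call the pair $(P,Q)$ \emph{good} if for all admissible families $\sU_1,\dots,\sU_r$ of subsets of $Q/P$, all finite $E\subseteq Q/P$, and all $\eps>0$ there is a joint filling in $G/P$ whose frame is an $(E,\eps)$-invariant subset of $Q/P$. We must show that $(\{e\},N)$ is good. The pairs $(P,P)$ are trivially good, and jumps are good by Lemma~\ref{L-factor}. We will establish three permanence properties. In each case we pass to $G/P$ so as to assume that $P=\{e\}$, and we let $\sU_1,\dots,\sU_r$, $E$, and $\eps$ be given as above.

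First, if $(P,R)$ and $(R,Q)$ are good then so is $(P,Q)$. Let $\pi:G\to G/R$ be the quotient map and $\sigma$ a section. The images of the $\sU_i$ have a joint filling whose frame $\bar B\subseteq Q/R$ is $(\pi(E),\eps/2)$-invariant. Define $\sV_{i,j}$ and $E_0$ as in Lemma~\ref{L-extension}. The families $\sV_{i,j}$ have a joint filling whose frame $B_0\subseteq R$ is $(E_0,\eps/2)$-invariant. By Lemmas~\ref{L-extension} and \ref{L-admissible}(iii) we obtain a joint filling for the $\sU_i$ whose frame $B_0\sigma(\bar B)\subseteq Q$ is $(E,\eps)$-invariant.

Second, if $Q$ is a union of members $R$ of $\sC$ for which $(P,R)$ is good then $(P,Q)$ is good. This is because $E$ and all members of the $\sU_i$ are contained in one such $R$.

Third, if $P$ is an intersection of members $R$ of $\sC$ for which $(R,Q)$ is good then $(P,Q)$ is good. Let $W\subseteq Q$ be given by Lemma~\ref{L-section} for $E$ and $\eps/2$. Since $\sC$ is a chain, we can choose one such $R$ so that the quotient map $\pi:Q\to Q/R$ is injective on $W$ and on each member of each $\sU_i$. Take a joint filling $\bar B,\bar J_1,\dots,\bar J_r$ for the images of the $\sU_i$ such that $\bar B\subseteq Q/R$ is $(\pi(E),\eps/2)$-invariant. Then take a section $\sigma$ for which $B:=\sigma(\bar B)$ is $(E,\eps)$-invariant, and set $J_i=\sigma(\bar J_i)$. For $U\in\sU_i$ the map $(j,u)\mapsto\pi(ju)$ is injective on $J_i\times U$. Hence $J_iU$ is direct, its image is $\bar J_i\pi(U)$, and its $R$-slices are trivial, so that the sets $J_iU$ form an admissible family by Lemma~\ref{L-admissible}(iii). If $xU^{-1}\subseteq B$ then $\pi(x)=j\pi(u)$ for some $j\in\bar J_i$ and $u\in U$, and the element $xu^{-1}$ of $B$ must equal $\sigma(j)$. Thus $J_i$ fills $B$ with $U$, and we have the required joint filling.

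Now declare two members of $\sC$ to be equivalent if $(P,Q)$ is good for all members $P\subseteq Q$ lying between them, endpoints included. By the first permanence property this is an equivalence relation, and its classes are intervals in $\sC$.

Each class $\sK$ contains its union $Q$. For suppose not, and let $P\in\sK$. Every member of $\sC$ which contains $P$ and is properly contained in $Q$ lies below some member of $\sK$, and hence belongs to $\sK$. Pairs of such members are therefore good, and if $P'$ is one of them then $(P',Q)$ is good by the second permanence property. So $Q$ is equivalent to $P$, a contradiction. In the same way the third permanence property shows that each class contains its intersection.

It follows that between any two distinct classes there is a third, as otherwise the greatest member of the lower one and the least member of the upper one would form a jump and hence be equivalent. If there were more than one class we could therefore find a strictly increasing map $q\mapsto P_q$ from $\Qb$ to $\sC$. The unions $\bigcup_{q<t}P_q$ for real $t$ would then be uncountably many distinct members of $\sC$. Thus there is only one class, and $(\{e\},N)$ is good.
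\end{proof}

\section{Congruent sequences}\label{S-congruent}

In view of Lemma~\ref{L-lattice}, Theorems~\ref{T-A} and \ref{T-B} are consequences of the following. We retain the standing assumptions of Section~\ref{S-fillings}.

\begin{theorem}\label{T-main}
If $G/N$ is CM then $G$ is CM. If $G$ is amenable, $\sC$ is countable, and $G/N$ is CMA then $G$ is CMA.
\end{theorem}

\begin{proof}
Let $\pi:G\to G/N$ be the quotient map and $\sigma$ a section. Fix a congruent exhaustive sequence $(T_m)$ in $G/N$, which in the second case we take to be F{\o}lner. Call a finite set $F\subseteq G$ \emph{suitable} if $e\in F$, the set $\pi(F)$ tiles some $T_m$, and the $N$-slices of $F$ form an admissible family. The set $\{e\}$ is suitable.

Let $F$ be suitable, let $E\subseteq G$ be a finite set containing $e$, and let $0<\eps<1$. We will find a suitable set $F'$ which contains $E$, is a direct product $J'F$ with $e\in J'$, and in the second case is $(E,\eps)$-invariant. Applying this recursively, with the sets $E$ increasing to $G$ and with $\eps$ tending to zero, produces the desired sequence.

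Set $W=F\cup F^{-1}EF^{-1}$, which contains $E$, $F$, and $F^{-1}$, and put $\delta=\eps/(12|W|)$. The set $\pi(F)$ tiles $T_m$ for all sufficiently large $m$. Choose such an $m$ so that $T_m$ contains $\pi(W)$ in the first case and is $(\pi(W),\delta)$-invariant in the second, and write $T_m$ as a direct product $\bar J\pi(F)$. Since $e\in\pi(F)$, the set $\bar J$ fills $T_m$ with $\pi(F)$.

We apply Lemma~\ref{L-extension} with $R=N$, $\bar B=T_m$, and the single family $\{F\}$, using Theorem~\ref{T-contain} in the first case and Theorem~\ref{T-invariant} in the second to supply the joint filling in $N$. This yields a set $J$ which fills a set $B$ with $F$, where $\pi(JF)=T_m$ and the $N$-slices of $JF$ form an admissible family. Moreover $B$ contains $W$ in the first case and is $(W,2\delta)$-invariant in the second.

In both cases there is a $g\in G$ with $gW\subseteq B$. In the second this holds because at most $2\delta|W||B|<|B|$ elements $g\in B$ fail to have this property. As $gF^{-1}\subseteq B$, we can write $g=ju$ with $j\in J$ and $u\in F$. For every $x\in E$ we then have
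\[
jxF^{-1}=gu^{-1}xF^{-1}\subseteq gW\subseteq B,
\]
so that $jx\in JF$. Put $J'=j^{-1}J$ and $F'=J'F$. This product is direct, $e\in J'$, and $E\subseteq F'$. The set $\pi(F')$ is a left translate of $T_m$ and so tiles $T_m$, and the $N$-slices of $F'$ are the conjugates by $j^{-1}$ of those of $JF$. Hence $F'$ is suitable by Lemma~\ref{L-admissible}(ii).

It remains to check approximate invariance in the second case. Since $J$ fills $B$ with $F$,
\[
|JF\setminus B|\leq\sum_{u\in F}|Bu\setminus B|\leq2\delta|F||B|
\qquad\text{and}\qquad
|B\setminus JF|\leq\sum_{u\in F}|Bu^{-1}\setminus B|\leq2\delta|F||B|.
\]
In particular $|JF|\geq|B|/2$. For $s\in E$ we therefore have
\[
|JFs\setminus JF|\leq|JF\setminus B|+|Bs\setminus B|+|B\setminus JF|\leq6\delta|F||B|\leq\eps|JF|.
\]
Thus $JF$ is $(E,\eps)$-invariant, and so is its left translate $F'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-C}]
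It suffices in each case to exhibit a countable $G$-series of $N$ with factors as in Theorem~\ref{T-A}. In case (iii) we use $\{\{e\},N\}$.

In case (i) set $N_0=N$, let $N_{\alpha+1}$ be the intersection of all normal subgroups of $N_\alpha$ with locally virtually polycyclic quotient, and take intersections at limit ordinals. These subgroups are characteristic in $N$ and hence normal in $G$, and each $N_\alpha/N_{\alpha+1}$ is residually (locally virtually polycyclic). By hypothesis the series decreases strictly until it reaches $\{e\}$, which happens at a countable ordinal because $N$ is countable.

In case (ii) recall that every group has a largest locally finite normal subgroup and, by the Hirsch--Plotkin theorem, a largest locally nilpotent normal subgroup (see \cite{Rob96}). Both are characteristic and locally virtually polycyclic. Set $N_0=\{e\}$, let $N_{\alpha+1}/N_\alpha$ be the first of these subgroups of $N/N_\alpha$ if it is nontrivial and the second otherwise, and take unions at limit ordinals. This gives a series of characteristic subgroups of $N$ which increases strictly until it reaches $N$, again at a countable ordinal.
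\end{proof}

\end{document}
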